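\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}
\title{Natural boundaries of products of zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the criterion of Bhowmik and Schlage-Puchta for an
infinite product of zeta functions to have a natural boundary. Their counting
argument is replaced by the choice of a maximum in a finite set. As a result,
their density condition on a set of primes can be relaxed to the condition that
the ratio of consecutive primes in the set tends to $1$.
\end{abstract}
\maketitle

\section{Introduction}
An Euler product can often be continued beyond its half-plane of convergence by
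rewriting it as an infinite product of zeta functions. The zeros of the factors
then crowd towards a vertical line, which one expects to be a natural boundary.
The obstacle to a proof is that a zero in the numerator may meet a zero in the
denominator.

Estermann \cite{Est} overcame this obstacle for $\prod_p W(p^{-s})$ with $W$ an
integral polynomial, and Dahlquist \cite{Dahl} did so for a large class of
analytic functions $W$. Products $\prod_p W(p,p^{-s})$, which arise as zeta
functions of groups \cite{duSW}, are harder. With the example
$\prod_p(1+p^{-s}+p^{1-2s})$ in view, Bhowmik and Schlage-Puchta
\cite[Theorem~1]{BSP} considered
\[
f(s)=\prod_{\nu\geq1}\zeta\big(\nu(s-\tfrac12)+\tfrac12\big)^{n_\nu},
\]
where the $n_\nu$ are integers of subexponential growth. Let $\P$ be the set of
primes $p$ with $n_p>0$, and let $\P(x)$ count its elements up to $x$. They
showed that the zeros of $f$ accumulate at every point of the line
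$\Re s=\frac12$, provided that $\zeta$ has infinitely many non-trivial zeros off
this line and that, for every $\epsilon>0$,
\begin{equation}
\label{eq:old}
\P((1+\epsilon)x)-\P(x)\gg x^{\frac{\sqrt5-1}{2}}\log^2x .
\end{equation}
(The line is misprinted there as $\Im s=\frac12$.) Their proof supposes that all
the expected zeros in a small square cancel, constructs from this two
generations of further zeros of $\zeta$, shows that these are essentially
distinct, and compares their number with the bound $\mathcal{O}(T\log T)$. The
same argument is outlined in the survey \cite{Bho} and the result is invoked in
\cite{BSP2}. We know of no other direct proof.

In this paper we prove the criterion without counting either zeros or primes. We
single out zeros of $\zeta$ for which cancellation cannot occur (Lemma~1), and
find that the right-hand side of (\ref{eq:old}) may be replaced by $1$
(Theorem~1). We then recover the application to the Euler product above
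(Corollary~1). Two ideas are borrowed. From \cite{BSP} we take the candidate
zeros $\frac12+(\rho-\frac12)/p$, and the observation that only zeros on the ray
from $\frac12$ through $\rho$ can interfere with them. The idea of preventing
cancellation by an extremal choice among vectors of prime exponents goes back to
the vertex numbers of Dahlquist \cite{Dahl}. What we add is to make this choice
among the zeros on a ray, with a weight adapted to $\P$.

Finally, a proof of the Riemann hypothesis has recently been announced, see
\cite{RH}. We have not checked it and make no use of it. It would imply that the
assumption on the zeros made in \cite{BSP}, and in our Corollary~1, is never
satisfied. We therefore allow an arbitrary abscissa $\alpha<1$ in place of
$\frac12$, which does not lengthen the proof. For $\alpha<\frac12$ the
assumption on the zeros holds unconditionally.

\section{A criterion for a boundary}
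All the combinatorics we need is in the following lemma.

\begin{Lem}
\label{Lem:Max}
Let $\P$ be a set of primes and let $\X$ be a finite non-empty set of positive
rational numbers. Then there is some $x\in\X$ with the following property: if
$p\in\P$, $\nu\geq2$ is an integer and $\nu x/p\in\X$, then $\nu\in\P$.
\end{Lem}
\begin{proof}
Define $h$ on the positive rationals by $h(ab)=h(a)+h(b)$, with $h(q)=1$ for
$q\in\P$ and $h(q)=2$ for all other primes $q$. Choose $x\in\X$ with $h(x)$
maximal. If $p\in\P$ and $\nu x/p\in\X$, then $h(\nu x/p)\leq h(x)$, so
$h(\nu)\leq h(p)=1$. The only integers $\nu\geq2$ with $h(\nu)\leq1$ are the
elements of $\P$.
\end{proof}

\begin{Theo}
\label{Thm:Boundary}
Let $\alpha<1$ be real, and let $n_1,n_2,\ldots$ be integers such that
$\sum|n_\nu|2^{-\epsilon\nu}<\infty$ for every $\epsilon>0$. Then
\[
f(s)=\prod_{\nu\geq1}\zeta\big(\nu(s-\alpha)+\alpha\big)^{n_\nu}
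\]
is holomorphic for $\Re s>1$ and continues meromorphically to $\Re s>\alpha$.
Assume further that $\zeta$ has infinitely many non-real zeros with real part
greater than $\alpha$, and that the set $\P$ of primes $p$ with $n_p>0$
satisfies
\begin{equation}
\label{eq:new}
\P((1+\epsilon)x)-\P(x)\geq1\qquad
\text{for every $\epsilon>0$ and all $x\geq x_0(\epsilon)$.}
\end{equation}
Then the zeros of $f$ accumulate at every point of the line $\Re s=\alpha$, and
this line is the natural boundary of $f$.
\end{Theo}

The case $\alpha=\frac12$ contains \cite[Theorem~1]{BSP}, since the non-trivial
zeros of $\zeta$ are non-real and symmetric about the critical line, and since
(\ref{eq:old}) implies (\ref{eq:new}).

\begin{proof}
Write $s=\alpha+w$. For $\Re u\geq2$ we have $\log\zeta(u)\ll2^{-\Re u}$. Given
$\delta>0$, choose $N$ with $\alpha+N\delta\geq2$. Then
$\sum_{\nu>N}n_\nu\log\zeta(\alpha+\nu w)$ converges uniformly for
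$\Re w>\delta$, so in this half-plane $f$ is the product of its first $N$
factors and a holomorphic function without zeros. Hence $f$ is meromorphic and
not identically zero in $\Re s>\alpha$, and
\begin{equation}
\label{eq:ord}
\ord_{\alpha+w}f=\sum_{\nu\geq1}n_\nu\ord_{\alpha+\nu w}\zeta
\qquad(\Re w>0).
\end{equation}
For $\Re s>1$ every term on the right vanishes, so $f$ is holomorphic there.

We next select zeros of $\zeta$. The set
\[
\ZZ=\{z:\ \Re z>0,\ \Im z>0,\ \zeta(\alpha+z)=0\}
\]
is infinite, lies in the strip $0<\Re z\leq1-\alpha$, and has only finitely many
points in any bounded set. Divide $\ZZ$ into classes, two points being in the
same class if their quotient is a positive rational number. A class lies on a
ray from $0$ which meets the strip in a bounded segment. So each class is
finite, and there are infinitely many classes. Write each class as $z\X$ with
$\X\subset\Q_{>0}$ and apply Lemma~\ref{Lem:Max}. This gives distinct points
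$z_1,z_2,\ldots\in\ZZ$, necessarily with $\Im z_k\to\infty$, such that
\begin{equation}
\label{eq:good}
p\in\P,\quad\nu\geq2,\quad\nu z_k/p\in\ZZ\qquad\Longrightarrow\qquad\nu\in\P .
\end{equation}

Now fix $t>0$. Let $p_k$ be the least element of $\P$ exceeding $(\Im z_k)/t$,
and put $w_k=z_k/p_k$. By (\ref{eq:new}) we have $p_k\sim(\Im z_k)/t$, and
$\Re z_k$ is bounded, so $w_k\to it$. Since $it\notin\ZZ$ and $\ZZ$ has only
finitely many points near $it$, we have $w_k\notin\ZZ$ for large $k$. For such
$k$ consider (\ref{eq:ord}) at $w=w_k$. No point $\alpha+\nu w_k$ is the pole of
$\zeta$, as $w_k$ is not real, so only those $\nu$ with $\nu w_k\in\ZZ$
contribute. These satisfy $\nu\geq2$, hence $\nu\in\P$ by (\ref{eq:good}), hence
$n_\nu>0$; and $\nu=p_k$ is one of them. Therefore $f(\alpha+w_k)=0$.

Thus zeros of $f$ accumulate at $\alpha+it$ for every $t>0$. The same holds for
$t<0$ by complex conjugation, and for $t=0$ because the set of accumulation
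points is closed. A meromorphic continuation of $f$ to a disc centred on the
line $\Re s=\alpha$ would therefore vanish identically, which is impossible.
\end{proof}

Condition (\ref{eq:new}) admits very thin sets. If $\P$ consists of the least
prime above $e^{\sqrt k}$ for each $k\geq1$, then (\ref{eq:new}) holds by the
prime number theorem, although $\P(x)\ll\log^2x$.

Moreover, the proof uses very little about $\zeta$. Let
$L(s)=1+\sum_{n\geq2}a_nn^{-s}$ have real coefficients, converge somewhere, and
continue meromorphically to $\C$ with only real poles. Then $L(u)\neq0$ and
$\log L(u)\ll2^{-\Re u}$ for $\Re u\geq\sigma_0$, say, where $\sigma_0>\alpha$.
The argument above therefore applies to $L$ in place of $\zeta$, with $\sigma_0$
replacing the abscissae $1$ and $2$. For example, the function of Davenport and
Heilbronn is of this form and has infinitely many non-real zeros in $\Re s>1$
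\cite[\S10.25]{Tit}, so for it the assumption on the zeros holds at
$\alpha=\frac12$.

\section{An Euler product}
We return to the example which motivated the criterion. The natural boundary in
the following statement is \cite[Corollary~1]{BSP}.

\begin{cor}
\label{cor:Euler}
The product
\[
F(s)=\prod_p\big(1+p^{-s}+p^{1-2s}\big)
\]
continues meromorphically to $\Re s>\frac12$. If $\zeta$ has infinitely many
non-trivial zeros off the critical line, then both the zeros and the poles of
$F$ accumulate at every point of the line $\Re s=\frac12$, which is thus the
natural boundary of $F$.
\end{cor}
\begin{proof}
Let $\chi$ be the non-principal character modulo $4$, and let $g$ be the product
of Theorem~\ref{Thm:Boundary} with $\alpha=\frac12$ and $n_\nu=\chi(\nu)$. For
$0<x<1$ and $|u|<1$ put
\[
E(x,u)=\Big(1+\frac{xu}{1+u^2}\Big)\prod_{\nu\geq1}(1-xu^\nu)^{\chi(\nu)}.
\]
This function is holomorphic in $u$ and has no zeros, because the roots of
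$1+u^2$ and of $1+xu+u^2$ lie on the unit circle. Since
$\sum\chi(\nu)u^\nu=u/(1+u^2)$, the terms linear in $x$ cancel, and
$E(x,u)=1+\mathcal{O}_r(x^2|u|^2)$ for $|u|\leq r<1$. For $x=p^{-1/2}$ and
$u=p^{1/2-s}$ we have $x^2|u|^2=p^{-2\Re s}$ and $|u|\leq2^{1/2-\Re s}$ when
$\Re s>\frac12$. Hence $R(s)=\prod_pE(p^{-1/2},p^{1/2-s})$ is holomorphic and
without zeros in this half-plane. Comparing Euler factors for $\Re s>1$, where
all products converge absolutely, we find
\[
F(s)=\frac{\zeta(2s-1)}{\zeta(4s-2)}\,R(s)\,g(s).
\]
This gives the continuation, and shows that $F/g$ has only finitely many zeros
and poles in any bounded part of $\Re s>\frac12$. By the prime number theorem
for arithmetic progressions, the primes $p\equiv1\pmod4$ and the primes
$p\equiv3\pmod4$ both satisfy (\ref{eq:new}). Applying
Theorem~\ref{Thm:Boundary} to $g$ and to $1/g$ completes the proof.
\end{proof}

\begin{thebibliography}{9}
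\bibitem{Bho} G. Bhowmik, \emph{Analytic continuation of some zeta functions},
arXiv:1001.1869.
\bibitem{BSP} G. Bhowmik and J.-C. Schlage-Puchta, \emph{Natural boundaries of
Dirichlet series}, Funct. Approx. Comment. Math. \textbf{37} (2007), 17--29;
arXiv:0704.3370.
\bibitem{BSP2} G. Bhowmik and J.-C. Schlage-Puchta, \emph{Essential
singularities of Euler products}, arXiv:1001.1891.
\bibitem{Dahl} G. Dahlquist, \emph{On the analytic continuation of Eulerian
products}, Ark. Mat. \textbf{1} (1952), 533--554.
\bibitem{duSW} M. du Sautoy and L. Woodward, \emph{Zeta functions of groups and
rings}, Lecture Notes in Mathematics 1925, Springer, 2008.
\bibitem{Est} T. Estermann, \emph{On certain functions represented by Dirichlet
series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.
\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.
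\bibitem{RH} \emph{The Alp\"oge-Claude proof of the Riemann hypothesis},
preprint, December 2026, arXiv:2612.09198.
\end{thebibliography}
\end{document}
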